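\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Free Fokker--Planck flow in nonconvex potentials]{The free Fokker--Planck flow converges\\ in nonconvex confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that solutions of the free Fokker--Planck equation, and of its Riesz analogues on the line, converge to a stationary state without any convexity of the confining potential. We characterize the potentials for which the limit is independent of the initial datum, give a rate in the nondegenerate case, and show that Dyson Brownian motion follows the flow for an exponentially long time.
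\end{abstract}

\keywords{Free Fokker--Planck equation, nonconvex potential, comparison principle, long time asymptotics, Dyson Brownian motion}
\subjclass[2020]{35B40, 35R11, 46L54, 60B20}

\maketitle

\section{Introduction}

The subject of this paper is the long time behaviour of the problem
\begin{equation}\label{eq}
\partial_t\mu=\partial_x\big(\mu\,(V'-\K\mu)\big)\quad\mbox{on }\R\times(0,\infty),\qquad \mu|_{t=0}=\mu_0,
\end{equation}
where $\mu_0$ belongs to the set $\Pc$ of compactly supported probability measures and, for a fixed $\alpha\in(0,2)$,
$$
\K\mu(x)=\pv\int k(x-y)\dd\mu(y),\qquad k(z)=\sgn(z)\,|z|^{-\alpha}.
$$
Throughout, the potential satisfies
\begin{equation}\label{V}
V\in C^2(\R),\qquad \liminf_{|x|\to\infty}\ \sgn(x)V'(x)>0 .
\end{equation}
Equation \eqref{eq} is the Wasserstein gradient flow of
$$
\E(\mu)=\int V\dd\mu+\frac12\iint W(x-y)\dd\mu(x)\dd\mu(y),
$$
where $W(z)=|z|^{1-\alpha}/(\alpha-1)$ if $\alpha\ne1$, and $W(z)=-\log|z|$ if $\alpha=1$.

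For $\alpha=1$ this is the free Fokker--Planck equation of Biane and Speicher \cite{BS}, the mean field limit of Dyson Brownian motion \cite{RS,LLX}. If $V$ is uniformly convex, solutions converge exponentially to the minimizer of $\E$, called the equilibrium measure; see \cite{CFP,LLX}, and \cite{CHSV} for general $\alpha$ and quadratic $V$. Biane and Speicher observed that deep wells can trap mass, so that the equilibrium measure need not attract the solution. This left two questions: does the solution converge at all, and when is the equilibrium measure globally attracting? For the double well
\begin{equation}\label{quartic}
\alpha=1,\qquad V(x)=\tfrac12\big(\tfrac14x^4+\tfrac c2x^2\big),
\end{equation}
Donati-Martin, Groux and Ma\"ida \cite{DGM} proved convergence when $c\ge-2$, as conjectured by Li, Li and Xie. Their proof rests on the uniqueness of the stationary state, which fails for $c<-2$. Mustapha \cite{Mu} obtained an exponential rate for small $|c|$. For a general nonconvex $V$, only convergence along subsequences was known, as far as we are aware. Convergence under a general drift is also raised as an open problem in \cite{CHSV}.

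We answer both questions with the idea that Biler, Karch and Monneau \cite{BKM} used for dislocation densities, which correspond to $V=0$. The distribution function $F$ of $\mu$ formally solves
\begin{equation}\label{HJ}
F_t=|F_x|\,(V'-\LL F),\qquad \LL u(x)=\pv\int\big(u(x)-u(y)\big)\,\omega(x-y)\dd y,
\end{equation}
with $\omega(z)=\alpha|z|^{-1-\alpha}$. This equation preserves order and is unchanged when a constant is added to $F$. Hence it contracts the supremum norm, whatever the sign of $V''$. As in \cite{BKM}, our barriers are built from Getoor's function \cite{G}.

\subsection{Main results}

Solutions and stationary states are defined in Section \ref{s2}. We write $d_K$ for the uniform distance between distribution functions, $d_L\le d_K$ for the L\'evy distance, and $d_\infty$ for the $L^\infty$ distance between quantile functions.

\begin{theorem}[Convergence to a stationary state]\label{th1}
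For each $\mu_0\in\Pc$, problem \eqref{eq} has a unique solution. Its supports stay in a fixed bounded interval, and there is a stationary state $\mu_\infty$ such that
$$
d_K(\mu_t,\mu_\infty)\to0\quad\mbox{as}\quad t\to\infty .
$$
For any two solutions, $t\mapsto d_K(\mu_t,\nu_t)$ is nonincreasing.
\end{theorem}

\begin{remark}\label{rem1}
Thus every stationary state is stable, and $\mu_0\mapsto\mu_\infty$ is $1$-Lipschitz. Applying this map to the segment between two stationary states, we see that there is either one stationary state or a continuum of them.
\end{remark}

Given a stationary state $\mu_*$ with distribution function $G$, we put
$$
b(x)=V'(x)-\int k(x-y)\dd\mu_*(y)\qquad\mbox{for } x\notin\supp\mu_* .
$$
This is the derivative of the effective potential $V+W*\mu_*$. The next theorem applies in particular to the equilibrium measure.

\begin{theorem}[Criterion for global attraction]\label{th2}
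For a stationary state $\mu_*$, the following are equivalent.
\begin{itemize}
\item[(a)] Every solution converges to $\mu_*$.
\item[(b)] There is no other stationary state.
\item[(c)] Outside $\supp\mu_*$, we have $b\ge0$ where $G>0$, and $b\le 0$ where $G<1$.
\end{itemize}
\end{theorem}

In words, the effective potential must be flat in the gaps of the support and monotone on both sides of it. A nondegenerate form of (c) gives a rate. We set $c_\alpha=\pi\alpha/\sin(\pi\alpha/2)$.

\begin{theorem}[Exponential decay]\label{th3}
Let $V\in C^3(\R)$. Suppose that a stationary state $\mu_*$ has the density
$$
Q(x)\big((x-a_-)(a_+-x)\big)_+^{\alpha/2},\qquad Q\in C^2([a_-,a_+]),\quad Q>0,
$$
and that $b<0$ on $(-\infty,a_-)$ and $b>0$ on $(a_+,\infty)$. Then every solution satisfies, with $C$ depending on $\mu_0$,
$$
d_\infty(\mu_t,\mu_*)\le Ce^{-\kappa t},\qquad \kappa=c_\alpha\min Q .
$$
\end{theorem}

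For quadratic $V$ the exponent $\kappa$ is attained by translates of $\mu_*$.

\begin{corollary}[The double well]\label{cor}
Let $\mu_V$ be the equilibrium measure for \eqref{quartic}. If $c>-2$, every solution converges to $\mu_V$ in $d_\infty$ at the rate $\kappa=(2c+\sqrt{c^2+12})/6$. If $c<-2$, there is a continuum of stationary states, every solution converges to one of them, and the limit is $\mu_V$ when $\mu_0$ is even.
\end{corollary}

Our last result concerns Dyson Brownian motion with parameter $\beta\ge1$,
\begin{equation}\label{DBM}
{\rm d}x_i=\sqrt{\frac{2}{\beta N}}\dd B_i+\Big(\frac1N\sum_{j\ne i}\frac1{x_i-x_j}-V'(x_i)\Big)\dd t,\qquad x_1<\dots<x_N .
\end{equation}
For polynomial $V$ satisfying \eqref{V}, it has a unique global strong solution, and the particles never collide \cite{RS,LLX}. Let $\mu^N_t$ be its empirical measure.

\begin{theorem}[Mean field limit on exponentially long times]\label{th4}
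Let $\alpha=1$ and let $V$ be a polynomial. Suppose that the deterministic measures $\mu_0^N$ converge to $\mu_0\in\Pc$ in the quadratic Wasserstein distance. Then for each $\delta>0$ there is $\theta>0$ such that
$$
\mathbb P\Big(\sup_{0\le t\le e^{\theta N}}d_L(\mu^N_t,\mu_t)>\delta\Big)\to0\quad\mbox{as}\quad N\to\infty .
$$
\end{theorem}

Estimates uniform in time were obtained under convex confinement in \cite{GLM}. They cannot hold in general, because the invariant law of \eqref{DBM} concentrates near the equilibrium measure, which may differ from $\mu_\infty$.

\begin{remark}
The comparison principle for equations like \eqref{HJ} is known in the viscosity framework \cite{BKM,FIM,BDLL}. We need a strict and a localized form of it, so we give a variational proof in the spirit of \cite{Ba}. Combining a contraction with one stationary limit point is a classical device \cite{DS}, used with the $L^1$ norm for porous medium equations with drift in \cite{BH}. We prove no rate for degenerate or disconnected limits, and our method is one-dimensional.
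\end{remark}

\subsection{Organization of the paper}

Section \ref{s2} contains the notion of solution, the comparison principle and the existence result. Theorem \ref{th1} is proved in Section \ref{s3} and Theorem \ref{th2} in Section \ref{s4}. In Section \ref{s5} we obtain the decay rate and treat the double well. Section \ref{s6} is devoted to the particle system.

\section{Notion of solutions and comparison principle}\label{s2}

We call a finite, compactly supported, positive measure $\mu$ \emph{admissible} if it has no atoms, has finite energy, and there is $\K\mu\in L^2(\mu)$ such that
\begin{equation}\label{weak}
\int\varphi\,\K\mu\dd\mu=\frac12\iint\big(\varphi(x)-\varphi(y)\big)k(x-y)\dd\mu(x)\dd\mu(y)\quad\mbox{for all }\varphi\in C^1(\R).
\end{equation}
If $\mu$ has a density in $C^{\alpha/2}(\R)$, the principal value converges uniformly on $\R$. Then \eqref{weak} follows by symmetrization, and integration by parts gives $\K\mu=\LL F$.

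\begin{definition}[Solution, stationary state]
A \emph{solution} of \eqref{eq} is a weakly continuous curve $(\mu_t)_{t\ge0}$ in $\Pc$, starting at $\mu_0$, with supports bounded on bounded time intervals, such that $\mu_t$ is admissible for a.e.\ $t$, the function $\|\K\mu_t\|_{L^2(\mu_t)}$ is in $L^2_{\rm loc}(0,\infty)$, and the equation holds in distributions. A \emph{stationary state} is an admissible $\mu\in\Pc$ with $\K\mu=V'$ $\mu$-a.e.
\end{definition}

The solutions of \cite{BS} have densities that are bounded locally in $t>0$. They belong to this class because the Hilbert transform is bounded on $L^2(\R)$.

By Getoor's formula \cite[Th.~5.2]{G}, see also \cite[Sec.~2]{BKM}, the function $v(x)=(r^2-(x-x_0)^2)_+^{\alpha/2}$ satisfies
\begin{equation}\label{getoor}
\LL v=c_\alpha,\qquad \K v=c_\alpha(x-x_0)\qquad\mbox{for } |x-x_0|<r .
\end{equation}
Let $\sigma_{\eps,r,x_0}$ be the multiple of $v\dd x$ with mass $\eps$. Then, with $C_0=C_0(\alpha)$,
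\begin{equation}\label{bump}
|\K\sigma_{\eps,r,x_0}|\le C_0\,\eps\,r^{-\alpha}\quad\mbox{on } [x_0-r,x_0+r].
\end{equation}

We describe a measure by its quantile function, the nondecreasing map $X$ on an interval $J$ of labels which pushes the Lebesgue measure to it. If $X,Y$ on $(0,1)$ correspond to distribution functions $F,G$, and $0\le\delta<1$, then
\begin{equation}\label{order}
G\le F+\delta\ \mbox{ on }\R\quad\Longleftrightarrow\quad X\le Y(\cdot+\delta)\ \mbox{ a.e.\ on }(0,1-\delta).
\end{equation}
For $X\in L^2(J)$, we put
$$
\W(X)=\frac12\iint_{J\times J}W\big(X(m)-X(m')\big)\dd m\dd m'
$$
if $X$ is nondecreasing, and $\W(X)=+\infty$ otherwise. The kernel $W$ is convex and decreasing on $[0,\infty)$, and $W(z)\ge-C(1+|z|)$. Hence $\W$ is convex and lower semicontinuous. Its domain is dense in the cone of nondecreasing functions, because it contains $X+\eps m$ for every such $X$ and every $\eps>0$.

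\begin{lemma}[Subdifferential]\label{sub}
Let $X$ be the quantile function of a compactly supported measure $\mu$. Then $p\in\partial\W(X)$ if and only if $\mu$ is admissible and $p=-(\K\mu)\circ X$.
\end{lemma}

\begin{proof}
Let $p\in\partial\W(X)$. The energy is finite, which excludes atoms if $\alpha\ge1$. If $\alpha<1$, an atom would give $\W(X+\eps m)\le\W(X)-c\,\eps^{1-\alpha}$, contradicting the subgradient inequality. So $X$ is strictly increasing and $p$ is a function of $X$. Differentiating $\W(X+\eps\varphi(X))$ at $\eps=0$, we get \eqref{weak}.

Conversely, let $\mu$ be admissible and $p=-(\K\mu)\circ X$. Every nondecreasing $\tilde X\in L^2(J)$ equals $T\circ X$ for a nondecreasing $T$. Choose smooth nondecreasing $T_n$ converging to $T$ in $L^2(\mu)$ and $\mu$-a.e., and put $S=T_n+\eps\,{\rm id}$. The convexity of $W$ and \eqref{weak} give
$$
\W(S\circ X)\ge\W(X)+\langle p,S\circ X-X\rangle .
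$$
Since $W(S(x)-S(y))\le W(\eps(x-y))$, Fatou's lemma yields
$$
\limsup_{n\to\infty}\W(S\circ X)\le\W(\tilde X+\eps X)\le\W(\tilde X).
$$
It remains to let $\eps\to0$.
\end{proof}

\begin{lemma}[Kato type inequality]\label{kato}
Let $X,Y\in L^2(0,1)$ have finite energy and let $0\le\delta<1$. Put $z=(X-Y(\cdot+\delta))_+$ on $(0,1-\delta)$ and $z=0$ elsewhere. Let $\ell\le\infty$ be the diameter of the union of the ranges of $X$ and $Y$. Then
\begin{equation}\label{lattice}
\W(X-z)+\W\big(Y+z(\cdot-\delta)\big)\le\W(X)+\W(Y)-\delta\,\ell^{-\alpha}\int z .
\end{equation}
Consequently, if $p\in\partial\W(X)$ and $q\in\partial\W(Y)$, then
\begin{equation}\label{katoineq}
\int_0^{1-\delta}\big(p(m)-q(m+\delta)\big)z(m)\dd m\ge\delta\,\ell^{-\alpha}\int z .
\end{equation}
\end{lemma}

\begin{proof}
On $(0,1-\delta)$, the pair $X$, $Y(\cdot+\delta)$ is replaced by its minimum and maximum, and the other labels are untouched. So both new functions are nondecreasing.

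For $m<m'<1-\delta$, the increments of the minimum and of the maximum between $m$ and $m'$ have the same sum as the two original increments, and lie between them. By convexity, the total contribution of these pairs does not increase.

For $m<1-\delta<m'$, the increment of $X$ grows by $z(m)$ and stays below $\ell$. Its contribution therefore drops by at least $\ell^{-\alpha}z(m)$. In the same way, the contribution to $\W(Y)$ of pairs with exactly one label in $(0,\delta)$ does not increase. This proves \eqref{lattice}. The two subgradient inequalities then give \eqref{katoineq}.
\end{proof}

Suppose for the moment that $V''$ is bounded, and consider in $L^2(0,1)$ the equation
\begin{equation}\label{flow}
X_t+V'(X)+p=0,\qquad p(t)\in\partial\W(X(t)).
\end{equation}
It is a Lipschitz perturbation of a convex gradient flow. By \cite[Ch.~III]{Br}, each nondecreasing $X(0)\in L^2$ gives a solution $X\in C([0,\infty);L^2)$ with $\sqrt t\,X_t\in L^2(0,T;L^2)$ for all $T$. Moreover, the energy is locally absolutely continuous for $t>0$, with
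\begin{equation}\label{diss}
\frac{\rm d}{{\rm d}t}\E=-\|X_t\|_2^2 .
\end{equation}

\begin{theorem}[Comparison principle]\label{comp}
Let $X\in C([0,\infty);L^2)\cap H^1_{\rm loc}((0,\infty);L^2)$ solve \eqref{flow}.

{\rm(i)} Let $Y$ be another such solution and $0\le\delta<1$. If $X\le Y(\cdot+\delta)$ on $(0,1-\delta)$ at some time, the same holds at all later times.

{\rm(ii)} Let $J\subset(0,1)$ be an interval. For $t\ge t_0$, let $Y(t)$ be a bounded quantile function of finite energy, whose restriction to $J$ is Lipschitz in $t$ with values in $L^2(J)$. Denote by $\nu_t$ and $\nu_t'$ the measures carried by the labels in $J$ and outside $J$. Assume that $\nu_t$ is admissible, that the two supports are disjoint, and that
\begin{equation}\label{super}
Y_t\ge\big(\K\nu_t+k*\nu_t'-V'\big)(Y)\quad\mbox{on } J .
\end{equation}
If $X(t_0)\le Y(t_0)$, and $X(t)\le Y(t)$ outside $J$ for all $t\ge t_0$, then $X(t)\le Y(t)$ on $(0,1)$ for all $t\ge t_0$.
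\end{theorem}

\begin{proof}
(i) With $z$ as in Lemma \ref{kato}, inequality \eqref{katoineq} gives
\begin{equation}\label{gron}
\frac12\frac{\rm d}{{\rm d}t}\|z\|_2^2\le\|V''\|_\infty\|z\|_2^2 ,
\end{equation}
and Gronwall's lemma applies.

(ii) Now $z=(X-Y)_+$ vanishes outside $J$. Put $q=-(\K\nu_t+k*\nu'_t)(Y)$ on $J$. Use Lemma \ref{sub} for pairs of labels in $J$, and the convexity of $W$ for pairs with exactly one label in $J$. This gives $\W(Y+z)\ge\W(Y)+\int qz$. By \eqref{lattice} with $\delta=0$ we get $\int(p-q)z\ge0$, and \eqref{super} leads to \eqref{gron} again.
\end{proof}

The reflection $x\mapsto-x$, $m\mapsto1-m$ gives the corresponding statement for lower barriers.

\begin{theorem}[Existence]\label{exist}
Under \eqref{V}, problem \eqref{eq} has a unique solution for each $\mu_0\in\Pc$, and its supports stay in a fixed bounded interval. Its quantile function solves \eqref{flow} and obeys Theorem \ref{comp}.
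\end{theorem}

\begin{proof}
Choose $R,\gamma>0$ such that $\supp\mu_0\subset[-R,R]$ and $\sgn(x)V'(x)\ge\gamma$ for $|x|\ge R$. Then choose $r$ with $C_0r^{-\alpha}\le\gamma$. Modify $V$ outside $[-R-2r,R+2r]$ so that $V''$ is bounded, and solve \eqref{flow}. By \eqref{bump}, the quantile function of $\sigma_{1,r,R+r}$ satisfies \eqref{super} with $J=(0,1)$. Hence $X\le R+2r$, and similarly $X\ge-R-2r$. The modification of $V$ is thus never felt, and Lemma \ref{sub} shows that the law of $X(t)$ solves \eqref{eq}.

Conversely, take any solution of \eqref{eq}, with velocity $w=\K\mu_t-V'$. By \cite[Th.~8.3.1]{AGS}, it is locally absolutely continuous for $t>0$ in the quadratic Wasserstein distance, with speed at most $\|w\|_{L^2(\mu_t)}$. This distance is the $L^2$ distance of quantile functions, so $X\in H^1_{\rm loc}((0,\infty);L^2)$. For a.e.\ $t$, the equation gives
$$
\int\varphi'(X)\big(X_t-w(X)\big)\dd m=0\qquad\mbox{for all test functions }\varphi .
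$$
As $X(t)$ is strictly increasing, the functions $\varphi'(X)$ are dense in $L^2(0,1)$. Hence \eqref{flow} holds, by Lemma \ref{sub}. On a bounded time interval, $V$ may be modified far away without affecting the given solutions and barriers. So Theorem \ref{comp} applies, and part (i) with $\delta=0$ gives uniqueness.
\end{proof}

\section{Convergence to a stationary state}\label{s3}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it Step 1: Contraction.}
Let $F,G$ be the distribution functions of two solutions. By \eqref{order} and Theorem \ref{comp}(i), each of the inequalities $G\le F+\delta$ and $F\le G+\delta$ persists in time. Hence $d_K$ is nonincreasing.

\medskip
{\it Step 2: A stationary limit point.}
The supports are uniformly bounded, so $\E(\mu_t)$ is bounded from below. By \eqref{diss}, there are times $t_n\to\infty$ at which \eqref{flow} holds and $X_t(t_n)\to0$ in $L^2$. By Helly's theorem we may assume that $X(t_n)\to Y$ in $L^2$. Then $p(t_n)\to-V'(Y)$ in $L^2$. The graph of $\partial\W$ is closed, so $-V'(Y)\in\partial\W(Y)$. By Lemma \ref{sub}, the law $\mu_\infty$ of $Y$ is a stationary state. In particular it has no atoms.

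\medskip
{\it Step 3: Conclusion.}
Weak convergence to a measure without atoms implies uniform convergence of the distribution functions. Thus $d_K(\mu_{t_n},\mu_\infty)\to0$. The constant curve $\mu_\infty$ is a solution, so $d_K(\mu_t,\mu_\infty)$ is nonincreasing by Step 1. It therefore tends to zero.
\end{proof}

\section{Uniqueness of the stationary state}\label{s4}

We first locate the points where two stationary states are farthest apart. No regularity of these states is needed.

\begin{lemma}[Point of maximal distance]\label{contact}
Let $\mu_*$ and $\nu$ be stationary states with distribution functions $G$ and $F$. Suppose that $\delta=\max(G-F)>0$, and let $x_0$ be the largest maximum point. Then, for some $\eta>0$, the interval $(x_0,x_0+\eta)$ does not meet $\supp\mu_*$, and $b<0$ on it.
\end{lemma}

\begin{proof}
{\it Step 1: Sliding.}
We claim that, for some $\eta\in(0,1)$,
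\begin{equation}\label{slide}
G(x+\eta)\le F(x)+\delta\qquad\mbox{for all } x .
\end{equation}
This is trivial if $\delta=1$. Otherwise, let $X,Y$ be the quantile functions of $\nu,\mu_*$, so that $X\le Y(\cdot+\delta)$. Apply \eqref{katoineq} to $X+\eta$ and $Y$, with $p=-V'(X)$ and $q=-V'(Y)$. Where $z>0$ we have $0\le Y(m+\delta)-X(m)<\eta$. Therefore
$$
C\eta\int z\ge\delta\,\ell^{-\alpha}\int z,
$$
with $C$ and $\ell$ bounded independently of $\eta$. For small $\eta$ this forces $z=0$, which is \eqref{slide}.

Taking $x=x_0$ and $x=x_0-\eta$ in \eqref{slide}, we find that $G$ is constant on $[x_0,x_0+\eta]$ and that $F$ is constant on $[x_0-\eta,x_0]$. Since $x_0$ is the largest maximum point, $F(x)>F(x_0)$ for $x>x_0$.

\medskip
{\it Step 2: Balance of forces at the edge of $\nu$.}
Let $0<r<s<\eta$ and $U=(x_0-\eta,x_0+s)$. Take a nonnegative $\varphi\in C_c^1((x_0-\eta,x_0+r))$ which is nonincreasing on $[x_0,\infty)$, with $\varphi(x_0)=1$. Then $\int\varphi\dd\nu>0$. In \eqref{weak}, written for $\nu$, the contribution of $U\times U$ is nonpositive. Hence
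$$
\int\varphi V'\dd\nu\le\int\varphi(x)\int_{\R\setminus U}k(x-y)\dd\nu(y)\dd\nu(x).
$$
Divide by $\int\varphi\dd\nu$, let $r\to0$, and then let $s\to0$. By monotone convergence and Fubini's theorem,
\begin{equation}\label{edge}
V'(x_0)\le\int k(x_0-y)\dd\nu(y)=\int\big(F(x_0)-F(y)\big)\omega(x_0-y)\dd y .
\end{equation}
The positive parts of these integrals are finite by Step 1, so both converge absolutely.

\medskip
{\it Step 3: Sign of $b$.}
As $x\downarrow x_0$, monotone convergence gives
$$
\int k(x-y)\dd\mu_*(y)\to\int\big(G(x_0)-G(y)\big)\omega(x_0-y)\dd y\in(-\infty,+\infty].
$$
Together with \eqref{edge}, this yields
$$
\lim_{x\downarrow x_0}b(x)\le-\int\big(\delta-(G-F)(y)\big)\omega(x_0-y)\dd y<0 .
$$
It remains to decrease $\eta$.
\end{proof}

We also record a consequence of \eqref{bump}. Suppose that $\sigma=\sigma_{\eps,r,x_0}$ is supported at distance at least $r$ from $\supp\mu_*$, and that $\nu'\le\mu_*$ has mass $1-\eps$. Then, with $C_1=C_0+1$,
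\begin{equation}\label{force}
\K\sigma+k*\nu'-V'\le-b+C_1\eps\,r^{-\alpha}\qquad\mbox{on }\supp\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Statements (a) and (b) are equivalent by Theorem \ref{th1}.

Assume (c), and let $F$ be the distribution function of a stationary state. If $\max(G-F)>0$, Lemma \ref{contact} provides points outside $\supp\mu_*$ with $G>0$ and $b<0$, contrary to (c). So $G\le F$. By reflection $F\le G$, and (b) follows.

Now suppose that (c) fails. After a reflection, there is $x_0\notin\supp\mu_*$ with $m_0=G(x_0)<1$ and $b(x_0)>0$. Choose $r,\gamma>0$ such that $[x_0-2r,x_0+2r]$ misses $\supp\mu_*$ and $b\ge\gamma$ on it. Take $0<\eps<1-m_0$ with $C_1\eps r^{-\alpha}\le\gamma$, and put $J=(m_0,m_0+\eps)$.

Let $Y_*$ be the quantile function of $\mu_*$. Define $Y$ as the quantile function of $\sigma_{\eps,r,x_0}$ on $J$, and as $Y_*$ outside $J$. Then $Y$ is nondecreasing and $Y\le Y_*$. Let $X$ be the solution with $X(0)=Y$. By Theorem \ref{comp}(i), $X(t)\le Y_*=Y$ outside $J$. By \eqref{force}, the time independent barrier $Y$ satisfies \eqref{super}. Hence $X(t)\le Y$ for all $t$, so that
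$$
\mu_t\big((-\infty,x_0+r]\big)\ge G(x_0+r)+\eps .
$$
This solution does not converge to $\mu_*$, and (a) fails.
\end{proof}

\section{Decay estimates and the double well}\label{s5}

The barrier in Step 2 below is a small deformation of $\mu_*$. The linear operator which appears there is familiar from transport methods for matrix models \cite{BFG}, and Getoor's function provides a positive supersolution for it.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\rho$ and $Y_*$ be the density and the quantile function of $\mu_*$. By Theorem \ref{th2}, $d_K(\mu_t,\mu_*)\to0$.

\medskip
{\it Step 1: Convergence of the supports.}
Fix $r>0$, and choose $R\ge a_++r$ with $X(t)\le R$ for all $t$. Let $\gamma>0$ be the minimum of $b$ on $[a_++r,R+2r]$. Take $\eps\in(0,1)$ with $C_1\eps r^{-\alpha}\le\gamma/2$, and $t_0$ such that $d_K(\mu_t,\mu_*)\le\eps$ for $t\ge t_0$.

Put $Y=Y_*(\cdot+\eps)$ on $(0,1-\eps)$, so that $X\le Y$ there for $t\ge t_0$. On $J=(1-\eps,1)$, let $Y(t)$ be the quantile function of $\sigma_{\eps,r,x(t)}$, where
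$$
x(t)=\max\big\{R+r-\tfrac\gamma2(t-t_0),\ a_++2r\big\}.
$$
Then $X(t_0)\le Y(t_0)$, and \eqref{super} holds by \eqref{force}. Hence $X(t)\le a_++3r$ for large $t$. Likewise $X(t)\ge a_--3r$ for large $t$. Since $r$ is arbitrary, $Y_*$ is uniformly continuous and $d_K(\mu_t,\mu_*)\to0$, we conclude that
\begin{equation}\label{unif}
\|X(t)-Y_*\|_\infty\to0 .
\end{equation}

\medskip
{\it Step 2: A deformed stationary state.}
For $g\in C^1([a_-,a_+]^2)$ and $x\in[a_-,a_+]$, set
\begin{align*}
Ag(x)&=\pv\int g(x,y)k(x-y)\rho(y)\dd y\\
&=g(x,x)V'(x)+\int\big(g(x,y)-g(x,x)\big)k(x-y)\rho(y)\dd y .
\end{align*}
Since $\alpha<2$, we have $\|Ag\|_\infty\le C\|g\|_{C^1}$. Let
$$
\xi=1/Q,\qquad D(x,y)=\frac{\xi(x)-\xi(y)}{x-y},\qquad T_\eps(x)=x+\eps\xi(x).
$$
For small $|\eps|$, the map $T_\eps$ is increasing, and
$$
k\big(T_\eps(x)-T_\eps(y)\big)=(1+\eps D)^{-\alpha}k(x-y).
$$
By symmetrization, the image $\nu^\eps$ of $\mu_*$ under $T_\eps$ is admissible, with $(\K\nu^\eps)\circ T_\eps=A\big[(1+\eps D)^{-\alpha}\big]$. Therefore, uniformly on $[a_-,a_+]$,
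$$
(\K\nu^\eps-V')\circ T_\eps=-\eps\,(\alpha AD+\xi V'')+O(\eps^2).
$$
Differentiating $\LL G=V'$ in $(a_-,a_+)$ gives $V''=\LL\rho$ there. Hence
\begin{align*}
(\alpha AD+\xi V'')(x)&=\pv\int\Big[\big(\xi(x)-\xi(y)\big)\rho(y)+\xi(x)\big(\rho(x)-\rho(y)\big)\Big]\omega(x-y)\dd y\\
&=\LL(\xi\rho)(x)=c_\alpha ,
\end{align*}
by \eqref{getoor}. So there is $C_2>0$ such that, for small $\eps>0$,
$$
(\K\nu^\eps-V')\circ T_\eps\le-c_\alpha\eps(1-C_2\eps).
$$

\medskip
{\it Step 3: Comparison.}
Fix a small $\eps_0\in(0,1/C_2)$. As $\min\xi>0$, \eqref{unif} gives $t_1$ with $X(t_1)\le T_{\eps_0}\circ Y_*$. Let $\eps(t)$ solve
$$
\dot\eps=-\kappa\eps(1-C_2\eps),\qquad \eps(t_1)=\eps_0 .
$$
Then $\eps(t)\le Ce^{-\kappa t}$. Since $\kappa\xi\le c_\alpha$, the function $Y=T_{\eps(t)}\circ Y_*$ satisfies \eqref{super} with $J=(0,1)$. Thus $X(t)\le Y_*+Ce^{-\kappa t}$. The lower bound follows by reflection.
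\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the classical formulas for $\mu_V$, recalled in \cite{DGM}. For $c>-2$, with $\kappa$ as in the statement and $a^2=\frac23(\sqrt{c^2+12}-c)$,
$$
\int\frac{{\rm d}\mu_V(y)}{z-y}=V'(z)-\big(\tfrac12z^2+\kappa\big)\sqrt{z^2-a^2}.
$$
Hence $Q=(\frac12x^2+\kappa)/\pi$, and $b$ has the sign of $x$ for $|x|>a$. Since $c_1=\pi$, Theorem \ref{th3} gives the first claim.

For $c<-2$, the support is $\{|x^2+c|\le2\}$, and outside it
$$
b(x)=\tfrac x2\,\sgn(x^2+c)\sqrt{(x^2+c)^2-4}.
$$
So $b$ does not vanish identically in the central gap, and (c) fails. The second claim follows from Theorems \ref{th1} and \ref{th2} and Remark \ref{rem1}.

Finally, let $\mu_0$ be even. By uniqueness, so is $\mu_\infty$. If its distribution function $F$ differs from $G$, then the odd function $G-F$ has a positive maximum. The point $x_0$ of Lemma \ref{contact} satisfies $G(x_0)>0$, and $b<0$ just to the right of it. So it lies in $[0,\sqrt{-2-c})$. But there $G=\frac12\le F$, a contradiction.
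\end{proof}

\section{Passage to the limit in the particle system and proof of Theorem \ref{th4}}\label{s6}

In this section $\alpha=1$ and $V$ is a polynomial, so that $V''\ge-K$ for some $K\ge0$. We begin with bounded time intervals. The result is known \cite{RS,LLX}; we include a short convexity proof, close to \cite{BO}, which identifies the limit with our solution.

\begin{lemma}[Finite time]\label{finite}
For every $T$, $\sup_{t\le T}d_L(\mu_t^N,\mu_t)\to0$ in probability.
\end{lemma}

\begin{proof}
On $I_i=(\frac{i-1}N,\frac iN)$, put $X^N=x_i$ and $p^N=-\frac1N\sum_{j\ne i}(x_i-x_j)^{-1}$. Let $\W^N(x)=\frac1{2N^2}\sum_{i\neq j}W(x_i-x_j)$, and let $\bar x_i$ be the mean of $X$ on $I_i$. By convexity, Jensen's inequality and the boundedness of $X$,
$$
\langle p^N,X-X^N\rangle\le\W^N(\bar x)-\W^N(x)\le\W(X)-\W^N(x)+C/N .
$$
Since $W$ is decreasing, for $0<\eps\le1$ we also have
$$
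\langle p,X^N+\eps m-X\rangle\le\W(X^N+\eps m)-\W(X)\le\W^N(x)-\W(X)+\frac CN\log\frac{eN}{\eps},
$$
where the last term comes from the squares $I_i\times I_i$. Add the two inequalities, with $\eps=\min(t,1)/N$. As $t\|p(t)\|_2$ is integrable on $(0,T)$, It\^o's formula gives
$$
{\rm d}\|X^N-X\|_2^2\le\big(2K\|X^N-X\|_2^2+e_N(t)\big)\dd t+{\rm d}M_t .
$$
Here $M$ is a local martingale, and $e_N\ge0$ is deterministic with $\int_0^Te_N\to0$. Thus $e^{-2Kt}\|X^N-X\|_2^2+\int_t^Te_N$ is a nonnegative supermartingale whose initial value tends to zero. The maximal inequality shows that $\sup_{t\le T}\|X^N-X\|_2\to0$ in probability, which implies the claim.
\end{proof}

\begin{lemma}[Approximate equilibria]\label{discrete}
Let $\mu_*$ be a stationary state and $0<\eps<1$. For large $N$, there are points $u_1<\dots<u_N$ within distance $1$ of $\supp\mu_*$, whose empirical measure is $\eps$-close to $\mu_*$ in $d_K$, and such that
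$$
\Big|\frac1N\sum_{j\ne i}\frac1{u_i-u_j}-V'(u_i)\Big|\le\eps\qquad\mbox{for all } i .
$$
\end{lemma}

\begin{proof}
{\it Step 1: Smoothing.}
Let $S(z)=\int(z-x)^{-1}\dd\mu_*(x)$ for ${\rm Im}\,z>0$. Taking $\varphi(x)=(z-x)^{-1}$ in \eqref{weak}, we obtain the classical identity
$$
\big(V'(z)-S(z)\big)^2=\Pi(z):=V'(z)^2-2\int\frac{V'(z)-V'(x)}{z-x}\dd\mu_*(x),
$$
where $\Pi$ is a real polynomial. By Stieltjes inversion, $\mu_*$ has the density $\frac1\pi\sqrt{\Pi_-}\in C^{1/2}(\R)$. So $\K\mu_*$ is continuous on $\R$ and equals $V'$ on $\supp\mu_*$. Mollifying $\mu_*$ at a small scale, we get a smooth probability density $\rho$, supported within distance $1$ of $\supp\mu_*$. Its distribution function $\tilde G$ is $\eps/2$-close to $G$, and $|\K\rho-V'|\le\eps/2$ on $\supp\rho$.

\medskip
{\it Step 2: Discretization.}
Choose $u_i\in\supp\rho$ with $\tilde G(u_i)=(i-\frac12)/N$. Fix $x=u_i$. Let $n_\pm(z)$ be the number of points $u_j$ in $(x,x+z]$ and in $[x-z,x)$, respectively, and let $M_\pm(z)$ be the $\rho$-masses of these intervals. Then
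$$
\frac1N\sum_{j\ne i}\frac1{u_i-u_j}=\int_0^\infty\frac{n_--n_+}{Nz^2}\dd z,\qquad \K\rho(x)=\int_0^\infty\frac{M_--M_+}{z^2}\dd z .
$$
Since $|n_\pm/N-M_\pm|\le1/N$, the parts $z>r$ of these integrals differ by at most $2/(Nr)$. Next, $|M_\pm-\rho(x)z|\le Bz^2$ with $B=\|\rho'\|_\infty$. So the part $z<r$ of the second integral is $O(r)$.

For the first integral, note that $|n_-(z)-n_+(z)|$ is at most the number of integers $j\ge1$ such that $j/N$ lies between $M_-(z)$ and $M_+(z)$. If $z<r$, such a $j$ satisfies $j\le CrN$, and $s=1/z$ satisfies
$$
\frac jN\,\Big|s\Big(s-\frac{N\rho(x)}j\Big)\Big|\le B .
$$
For given $j$, these $s$ form a set of measure at most $4\sqrt{BN/j}$. The part $z<r$ of the first integral is therefore bounded by
$$
\frac CN\sum_{1\le j\le CrN}\sqrt{N/j}\le C\sqrt r .
$$
All bounds are uniform in $i$. We conclude by taking $r$ small and then $N$ large.
\end{proof}

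\begin{proof}[Proof of Theorem \ref{th4}]
We may assume that $\delta<1/4$, and it is enough to prove the theorem with $6\delta$ in place of $\delta$. Choose $T$ such that $d_K(\mu_t,\mu_\infty)\le\delta/2$ for $t\ge T$. The distribution function $G$ of $\mu_\infty$ is uniformly continuous. So, by Lemma \ref{finite}, $d_K(\mu_T^N,\mu_\infty)\le\delta$ with probability tending to one.

We restart the process at time $T$ from such a configuration. It suffices to show that then $d_L(\mu^N_t,\mu_\infty)\le5\delta$ up to time $e^{\theta N}$, with probability tending to one uniformly in the configuration.

\medskip
{\it Step 1: A strict barrier.}
Let $\ell=2+{\rm diam}\supp\mu_\infty$ and $\gamma=\delta/\ell$. Take the points $u_i$ of Lemma \ref{discrete}, with $\mu_*=\mu_\infty$ and $\eps=\gamma$. Put
$$
n_0=\lceil3\delta N\rceil,\qquad n=N-n_0,\qquad y_i=u_{i+n_0}\quad(1\le i\le n).
$$
Deleting the $n_0$ leftmost points lowers the force on each remaining one by at least $3\gamma$. Hence
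\begin{equation}\label{strict}
\frac1N\sum_{j\le n,\ j\ne i}\frac1{y_i-y_j}-V'(y_i)\le-2\gamma .
\end{equation}
The empirical measures of $(x_i)$ and $(u_i)$ are initially $2\delta$-close in $d_K$. Thus $z_i=x_i-y_i\le0$ at the initial time, for all $i\le n$.

\medskip
{\it Step 2: An exponential functional.}
Choose $\eta\in(0,\delta)$, independent of $N$, such that $|V'(y_i+z)-V'(y_i)|\le\gamma$ for $|z|\le\eta$. Let $\tau$ be the first time at which some $z_i$ reaches $\eta$, and let $Z=\sum_{i\le n}e^{\gamma Nz_i}$.

The particles with $j>n$ push those with $i\le n$ to the left, so we may drop them when we bound the drift of $Z$ from above. For $j<i\le n$, we have $x_i-x_j=y_i-y_j+z_i-z_j$, and hence
$$
\big(e^{\gamma Nz_i}-e^{\gamma Nz_j}\big)\Big(\frac1{x_i-x_j}-\frac1{y_i-y_j}\Big)\le0 .
$$
By It\^o's formula and \eqref{strict}, the drift of $Z$ is at most
$$
\gamma N\sum_{i\le n}e^{\gamma Nz_i}\Big(-2\gamma+\frac\gamma\beta+V'(y_i)-V'(x_i)\Big).
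$$
Before $\tau$, the terms with $|z_i|\le\eta$ are nonpositive. Those with $z_i<-\eta$ are bounded by a constant when $\gamma N\ge1$, because $V'$ is a polynomial. So the drift is at most $CN^2$. Initially $Z\le N$, and localization with Fatou's lemma gives
$$
e^{\gamma\eta N}\,\mathbb P(\tau\le t)\le N+CN^2t .
$$
With $\theta=\gamma\eta/2$, it follows that $\mathbb P(\tau\le e^{\theta N})\to0$.

\medskip
{\it Step 3: Conclusion.}
Before $\tau$ we have $x_i\le u_{i+n_0}+\eta$ for $i\le n$. So, for large $N$, the distribution function of $\mu_t^N$ satisfies
$$
F^N(x+\eta,t)\ge G(x)-\gamma-n_0/N\ge G(x)-5\delta\qquad\mbox{for all } x .
$$
The reflected argument gives $F^N(x-\eta,t)\le G(x)+5\delta$ on the same time scale. Hence $d_L(\mu_t^N,\mu_\infty)\le5\delta$, as required.
\end{proof}

\end{document}
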